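# The girth of causal maps is of order $r/(\log r)^{3/2}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the causal map of a critical, finite-variance Galton–Watson tree conditioned to survive. Curien, Hutchcroft and Nachmias proved that the diameter of its $r$-th level lies between $re^{-C\sqrt{\log r}}$ and $o(r)$. We determine this diameter up to constants: almost surely it is of order $Z_r/(\log r)^{3/2}$, where $Z_r$ is the number of vertices in the level. The same holds for the uniform infinite causal triangulation. We also improve their resistance bound $e^{C\sqrt{\log r}}$ to $(\log r)^{4+o(1)}$.

## 1. Introduction

Let $\mu$ be an offspring law with mean $1$ and variance $\sigma^2\in(0,\infty)$. Let $T_\infty$ be the $\mu$-Galton–Watson plane tree conditioned to survive, with root $\rho$ and generation sizes $Z_r$. The causal map $\mathscr C_\infty$ is obtained by joining cyclically consecutive vertices in each level. Triangulating each face from its top right corner gives the causal triangulation. For geometric $\mu$ this is the uniform infinite causal triangulation. In either graph, $\mathsf{Girth}_r$ is the largest graph distance between two vertices of level $r$.

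### Previous results

Curien, Hutchcroft and Nachmias [CHN] proved that

- $\mathsf{Girth}_r\ge re^{-C\sqrt{\log r}}$ for all large $r$, almost surely;
- $\mathsf{Girth}_r/r\to0$ in probability, with no rate;
- $R_{\rm eff}(\rho\leftrightarrow\text{level }r)\le e^{C\sqrt{\log r}}$ and $n^{-1}(\log n)^{-C}\le P^{2n}(\rho,\rho)\le n^{-1}e^{C\sqrt{\log n}}$ eventually, almost surely.

Here $P^n$ is the transition kernel of simple random walk. To my knowledge these are still the best known bounds. Later related work treats causal maps with large faces [BCS], polylogarithmic resistance bounds for maps in the Liouville quantum gravity classes $\gamma\in(0,2)$ [GM], and the existence of polynomial exponents for self-similar quotients of the line [BH]. None of these gives the subpolynomial corrections in the present model.

### New results

Both theorems hold for the causal map and for the causal triangulation. No moment beyond the variance is assumed.

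**Theorem 1.** *There are constants $0<c<C<\infty$, depending only on $\mu$, such that almost surely, for all large $r$,*
$$c\,\frac{Z_r}{(\log r)^{3/2}}\le \mathsf{Girth}_r\le C\,\frac{Z_r}{(\log r)^{3/2}}.$$

Since $Z_r/r$ converges in law to a positive variable, $(\log r)^{3/2}\mathsf{Girth}_r/r$ is tight in $(0,\infty)$ as $r\to\infty$. With Lemma 10(i), the theorem also gives $\mathsf{Girth}_r/r\to0$ almost surely.

**Theorem 2.** *For every $\eta>0$, almost surely, for all large $r$ and $n$,*
$$R_{\rm eff}(\rho\leftrightarrow\text{level }r)\le(\log r)^{4+\eta},\qquad P^{2n}(\rho,\rho)\le n^{-1}(\log n)^{4+\eta}.$$

I do not claim that the exponent $4$ is sharp.

### Ideas and tools

The exponent $3/2$ is twice the exponent in the Leighton–Shor matching theorem [LS], which also governs interfaces in a planar white noise [DW, OPW]. Two ideas come from that literature. One is to improve a curve by adding thin triangles at every scale. The other is to make all scales of a chaining argument share one quadratic energy budget.

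Here the noise is the geometry itself, so those results do not apply. We replace curves by words in three monotone random maps, and we approximate words only from below. The latter is why finite variance suffices. The quarter-plane model and its relation to $\mathscr C_\infty$ are from [CHN].

Constants $c,C$ depend only on $\mu$ and may change from line to line. Let $\xi$ have law $\mu$, and let $S$ be the random walk with steps distributed as $\xi$. Besides textbook facts, we use the following.

- **Kolmogorov's estimate.** A $\mu$-Galton–Watson tree reaches height $h$ with probability $\sim2/(\sigma^2h)$.
- **Lorden's inequality [Lo].** A walk with i.i.d. steps $X\ge0$ has expected overshoot at most $\mathbb EX^2/\mathbb EX$ over any positive level.
- **Bronshtein's theorem [Br].** The convex $\Gamma$-Lipschitz functions on $[0,T]$ that vanish at $0$ can be covered by $\exp(C\sqrt{\Gamma T/\delta})$ sup-norm balls of radius $\delta$.
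- **The Hsu–Robbins theorem [HR]**, combined with Ottaviani's inequality. For every $\eta>0$, $\sum_n\mathbb P(\max_{m\le n}|S(m)-m|>\eta n)<\infty$.

## 2. Words in the quarter-plane

Let $(\xi_{t,i})_{t\ge0,i\ge1}$ be i.i.d. with law $\mu$. We call $(\xi_{t,i})_i$ *layer* $t$. Put
$$S_t(x)=\xi_{t,1}+\dots+\xi_{t,x},\qquad N_t(x)=\min\{m:S_t(m)\ge x\}.$$
The quarter-plane $Q$ has vertices $(x,t)$, with *index* $x\ge1$ and *height* $t\ge0$. Horizontal edges join $(x,t)$ to $(x+1,t)$. Tree edges join $(x,t+1)$ to its parent $(N_t(x),t)$. The tree edges form a sequence of independent Galton–Watson trees. Write $\pi(z)$ for the number of the tree containing $z$. Vertices at the same height are ordered by index.

Define three moves, acting on the right:
$$(x,t)R=(x+1,t),\qquad (x,t)U=(S_t(x)+1,t+1),\qquad (x,t+1)D=(N_t(x),t).$$
A word $w$ in these letters sends $z$ to $zw$. Let $|w|_R$ count its letters $R$, and let $|w|_V$ count its letters $U$ and $D$.

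All words are **monotone**: $z\le z'$ implies $zw\le z'w$. In particular, inserting letters $R$ in $w$ can only increase $zw$.

The face below the edge from $(x,t+1)$ to $(x+1,t+1)$ has bottom side running from $(N_t(x),t)$ to $(N_t(x+1),t)$. Its diagonals in the triangulation therefore have the form $\{z,zU\}$. So in either graph, each neighbour of $z$ is at most $zR$, $zU$ or $zD$, according to its height. By monotonicity,
$$\text{a path of length $n$ from $z$ to $z'$ gives a word $w$ of length $n$ with } z'\le zw. \tag{1}$$

Conversely, $U$ can be realised in $Q$: walk right to the next vertex that has a child, then step to its first child. This takes one more than a geometric number of steps.

## 3. Constructing short paths

Let $\Lambda_n$ be one plus the distance from $(1,0)$ to $(n,0)$ in the subgraph of $Q$ induced by the first $n$ trees. Put $\alpha(n)=\mathbb E\Lambda_n/n\le1$.

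**Proposition 3.** *For $n\ge2$, $\alpha(n)\le C(\log n)^{-3/2}$.*

Call $[x,y]=R^xU^y$ an *atom*. With probability bounded below, a bent word with fewer letters goes at least as far as a straight one.

**Lemma 4.** *There are $q>0$ and $K_0$ with the following property. Let $K\ge K_0$, $b,B\ge1$, $x\in[K^4b,2K^4b]$ and $y\in[b,4Kb]$ be integers. Put $g=K^2b$ and*
$$W=[x,y]^{2B},\qquad W'=[x-g,y-b]^B\,[x-g,y+b]^B.$$
*Then $\mathbb P(zW'\ge zW)\ge q$ for every fixed vertex $z$.*

*Proof.* Both words contain $h=2By$ letters $U$. For $0\le t<h$, stop both just before their $(t+1)$-st $U$. Let $\Delta_t$ be the index reached by $W'$ minus that reached by $W$. Let $\bar\Delta_t$ be the corresponding difference in the numbers of letters $R$ used.

Then $\Delta_t=\bar\Delta_t+M_t$, where $M_0=0$ and $M_{t+1}-M_t$ is $\operatorname{sign}(\Delta_t)$ times a sum of $|\Delta_t|$ fresh copies of $\xi-1$. The final difference of indices is $M_h-2Bg$.

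Put $A=\sum_{t<h}|\bar\Delta_t|$. For large $K$,
$$A\ge\sum_{t<h}\bar\Delta_t=(x-g)bB^2-gyB(2B+1)\ge\tfrac12K^4b^2B^2.$$
Hence $2Bg\le3\sqrt A$ and $h\le C\sqrt A/K$. With $v^2=\mathbb EM_h^2$ we have
$$v^2=\sigma^2\sum_t\mathbb E|\Delta_t|\le\sigma^2(A+hv),$$
so $v\le C\sqrt A$. It follows that
$$\mathbb E\Big|\sum_t|\Delta_t|-A\Big|\le hv\le CA/K.$$

Thus $M_h$ is a sum of $(1+o_{\mathbb P}(1))A$ independent copies of $\xi-1$ with predictable signs. By the martingale central limit theorem, $M_h/\sqrt A$ converges in law to $\mathcal N(0,\sigma^2)$ along any sequence of parameters with $K\to\infty$. Take $q=\frac12\mathbb P(\mathcal N(0,\sigma^2)>3)$. ∎

We now bend at $K^2$ successive scales. A union bound over the possible words removes any need for independence between scales.

**Lemma 5.** *There is an even integer $M$ with the following property. Let $K$ be large, $b\ge1$, $N=M^{2K^2}$, $L=2K^4bN$ and $W_0=[2K^4b,2Kb]^N$. For fixed $z$, with probability at least $1-K^{-3}$ there is a product $W_*$ of $N$ atoms such that*
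$$zW_*\ge zW_0,\qquad |W_*|_R\le(1-q/4)L,\qquad |W_*|_V=L/K^3.$$

*Proof.* Start from $W_0$ and perform rounds $k=K^2,\dots,2K^2-1$. In round $k$, cut the current word into $M^k$ blocks with equally many atoms. By induction, each block has the form $[x,y]^{2B}$ with $y\in b\mathbb Z$.

Call a block *active* if $0<y<4Kb$. Replace an active block $W$ by the word $W'$ of Lemma 4 whenever $z'W'\ge z'W$, where $z'$ is the vertex at which the current word enters the block. By monotonicity the endpoint does not decrease. The total number of letters $U$ is unchanged. Since there are $K^2$ rounds, $x$ stays in $[K^4b,2K^4b]$.

Each round increases the average of $(y-2Kb)^2$ over atoms by at most $b^2$. This average is therefore at most $K^2b^2$, so at least $3/4$ of the blocks are always active.

For a fixed word, different blocks use different layers. By Lemma 4 and Chernoff's bound, at least $qM^k/2$ of its blocks are replaced, except with probability $e^{-cM^k}$. Here $c$ depends only on $q$.

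At most $2^{2M^{k-1}}$ words can occur at the start of round $k$, since each earlier block contributes one binary choice. Choose $M\ge4/c$. A union bound shows that, except with probability $\sum_ke^{-cM^k/2}\le K^{-3}$, every round replaces at least a fraction $q/2$ of the blocks. Each round then lowers the average of $x$ by at least $qK^2b/2$, which proves the lemma. ∎

*Proof of Proposition 3.* We claim that, for $K$ large and $N=M^{2K^2}$,
$$\alpha(n)\le(1-q/8)\,\alpha(\ell)+CK^{-3}\qquad\text{whenever } n\ge3\text{ and }K^6N\ell\log n\le n. \tag{2}$$

Put $\eta=q/32$, $b=\lfloor n/(2K^4N)\rfloor$, $L=2K^4bN$ and $h=L/K^3$. Then $L\le n\le(1+\eta)L$. Let $z=(1,0)$ and $n'=\lfloor(1-\eta)L\rfloor$.

The index of $zW_0$ has mean $L+h+1$ and variance at most $ChL$. The first $n'$ trees have on average $n'$ vertices at height $h$, with variance at most $ChL$. By Chebyshev's inequality, Kolmogorov's estimate and Lemma 5, the following hold with probability at least $1-CK^{-3}$:

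- the word $W_*$ exists and $\pi(zW_*)>n'$;
- one of the trees $n'+1,\dots,L$ reaches height $h$.

Follow the path realising $W_*$ until it first leaves the first $n'$ trees. It cannot jump over the tall tree, so it is then in a tree with number at most $L$. Descend to the root of that tree and walk right to $(n,0)$. This path stays in the first $n$ trees. It consists of

- at most $N+1$ horizontal runs, of total length at most $(1-q/8)n$;
- at most $N$ climbs, realising at most $h$ letters $U$ in total;
- one descent, of length at most $h$.

With probability at least $1-C/n$, three further statements hold.

1. All vertices of the first $n$ trees have index at most $n^2$. This is Doob's inequality.
2. From every vertex of index at most $n^2$ and height at most $n$, and for every $y\le n$, realising $U^y$ takes at most $C(y+\log n)$ steps. This is a Chernoff bound for geometric variables.
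3. For every such vertex $v$ and every $j\le n$, there is a path from $v$ to $vR^j$ of length at most $\alpha(\ell)j+C\sqrt{j\ell\log n}+\ell$ that uses only $v,\dots,vR^j$ and their descendants. Indeed, groups of $\ell$ consecutive vertices give independent copies of $\Lambda_\ell\le\ell$, and Hoeffding's inequality applies.

Shorten every horizontal run using statement 3. By Cauchy–Schwarz,
$$\Lambda_n\le(1-q/8)\alpha(\ell)n+C\big(h+N\log n+\sqrt{Nn\ell\log n}+N\ell\big).$$
The last bracket is at most $Cn/K^3$. On the exceptional events use $\Lambda_n\le n$. This proves (2).

Choose $\theta\in(0,1/2)$ with $\zeta=(1-q/8)(1-2\theta)^{-3/2}<1$. For large $n$, apply (2) with $\ell=\lfloor n^{1-\theta}\rfloor$ and $K=\lfloor c\sqrt{\log n}\rfloor$, where $c$ is small. This gives
$$\alpha(n)(\log n)^{3/2}\le\zeta\,\alpha(\ell)(\log\ell)^{3/2}+C.$$
The proposition follows by induction. ∎

## 4. Replacing a word by a lower one

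Reveal the offspring numbers of $Q$ in depth-first order, from left to right. Let $\tau(z)$ be the time at which $z$ and all its descendants have been revealed. A random vertex $z$ is a *stopping vertex* if $\tau(z)$ is a stopping time and $z$ is known at that time. Write $\mathcal F_z$ for the information then available.

Fixed vertices are stopping vertices. If $z$ is a stopping vertex, so are $zR$, $zU$ and $zD$: they are known at time $\tau(z)$, and their values of $\tau$ are no smaller.

Suppose $z$ has height $t$. In a layer $s\le t$, the entries revealed at time $\tau(z)$ are those up to and including the ancestor of $z$ (or $z$ itself if $s=t$). In a layer $s>t$, they are the entries of the descendants of the vertices $z'\le z$. Given $\mathcal F_z$, all other entries are i.i.d. with law $\mu$.

For $F:\{0,\dots,\ell\}\to\mathbb Z_{\ge0}$, define
$$w(F)=\prod_{s=0}^{\ell-1}R\,V^{F(s+1)-F(s)},$$
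where $V^y=U^y$ for $y\ge0$ and $V^y=D^{-y}$ for $y<0$.

**Lemma 6.** *Let $F\ge G\ge0$ be integer-valued functions on $\{0,\dots,\ell\}$, each of them monotone. Suppose $\max F-\min G\le H$ with $H\ge1$, and put $A=\sum_{s<\ell}(F(s)-G(s))$. Let $z$ be a stopping vertex at height $F(0)$. Let $\chi$ be the least $j\ge0$ such that*
$$z\,w(F)\,D^{F(\ell)-G(\ell)}\le z\,D^{F(0)-G(0)}\,R^j\,w(G)\,R^j. \tag{3}$$
*Then $\chi$ is $\mathcal F_{zw(F)}$-measurable, and*
$$\mathbb E\big[e^{c\chi/H}\mid\mathcal F_z\big]\le\exp(C+CA/H^2).$$

*Proof.* The right side of (3) is a stopping vertex. If (3) fails, this vertex lies strictly to the left of the ancestral line of $zw(F)$, so it is completed before $zw(F)$. This gives the measurability.

*Two exponential estimates.* Let $N(d)=\min\{m:S(m)\ge d\}$. For small $\lambda>0$ and all integers $d\ge0$,
$$\mathbb Ee^{-\lambda S(d)}\le e^{-(\lambda-C\lambda^2)d},\qquad \mathbb Ee^{\lambda N(d)}\le e^{(\lambda+C\lambda^2)d+C\lambda}. \tag{4}$$
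The first follows from $e^{-x}\le1-x+x^2/2$ for $x\ge0$.

For the second, truncate the steps to $\xi'=\xi\wedge\theta^{-1}$, and let $N'\ge N(d)$ be the new passage time. Since $\mathbb E\xi'\ge1-C\theta$, we have $\mathbb Ee^{-\theta\xi'}=e^{-\nu}$ with $\nu\ge\theta-C\theta^2$. Choose $\theta=\lambda+C'\lambda^2$ so that $\nu\ge\lambda$. Tilt the step law by $e^{\nu-\theta\xi'}$, and let $O\le1/\theta$ be the overshoot over $d$. Then
$$\mathbb Ee^{\nu N'}=e^{\theta d}\,\widetilde{\mathbb E}e^{\theta O}\le e^{\theta d}(1+2\theta\,\widetilde{\mathbb E}O).$$
Lorden's inequality gives $\widetilde{\mathbb E}O\le C$, which proves (4).

Now set $\lambda=c_0/H$ with $c_0$ small. It suffices to show that
$$\mathbb P(\chi>j\mid\mathcal F_z)\le C\exp(-\lambda j/2+C\lambda^2A), \tag{5}$$
since summing (5) gives the required bound on $\mathbb E[e^{\lambda\chi/4}\mid\mathcal F_z]$. We work conditionally on $\mathcal F_z$.

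*Case (a): $F$ and $G$ are nonincreasing.* We use only the final $R^j$ in (3). Run the two descending words $w(F)D^{F(\ell)-G(\ell)}$ and $D^{F(0)-G(0)}w(G)$ from $z$. Let $X_t$ and $X'_t$ be their last indices at height $t$. Put
$$b_t=\#\{s<\ell:G(s)<t\le F(s)\},\qquad E_t=X_t-X'_t-b_t.$$
Then $\sum_tb_t=A$, $E_{F(0)}=0$, $b_{G(\ell)}=0$, and
$$E_{t-1}=N_{t-1}(X_t)-N_{t-1}(X'_t)-b_t.$$
Condition on the layers $\ge t$. The entries of layer $t-1$ beyond the passage time $N_{t-1}(X'_t)$ are fresh. So $E_{t-1}$ is stochastically at most $N(E_t^++b_t)-b_t$.

Let $\psi(x)=e^x-x$. This function is minimal at $0$ and increasing on $[0,\infty)$, and $\psi(x)\ge\max(x,e^x/2)$. For small $u>0$ put $u'=u+Cu^2$ and $\beta=Cu^2b_t+Cu$. By (4) and Wald's bound $\mathbb EN(d)\ge d$,
$$\mathbb E\big[\psi(uE_{t-1}^+)\mid\text{layers}\ge t\big]\le e^{\beta}e^{u'E_t^+}-uE_t^+\le\big(1+2(e^\beta-1)+Cu\big)\psi(u'E_t^+)\le e^{3\beta}\psi(u'E_t^+).$$
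Iterate at most $H$ times, starting with $u=\lambda$ at the bottom. For $c_0$ small, $u$ stays below $2\lambda$. Hence $\mathbb E\psi(\lambda E_{G(\ell)}^+)\le Ce^{C\lambda^2A}$. Since $\chi\le E^+_{G(\ell)}$, (5) follows.

*Case (b): $F$ and $G$ are nondecreasing.* We use only the first $R^j$ in (3). For $G(0)\le t\le F(\ell)$ define two sequences of indices.

- For $t<F(0)$, let $X_t$ be the index of the ancestor of $z$. For $t\ge F(0)$, let it be the last index at height $t$ of $w(F)$ run from $z$.
- For $t\le G(\ell)$, let $X'_t$ be the last index at height $t$ of $R^jw(G)$ run from $zD^{F(0)-G(0)}$. For $t\ge G(\ell)$, put $X'_{t+1}=S_t(X'_t)$.

If $X_t\le X'_t$ for all $t$, then (3) holds without the final $R^j$. Put
$$b_t=\#\{s<\ell:G(s)\le t<F(s)\},\qquad E_t=X'_t-X_t-b_t.$$
Then $\sum_tb_t=A$, $E_{G(0)}=j$, and
$$E_{t+1}\ge S_t(X'_t)-S_t(X_t)-1-b_t.$$
Let $\lambda_{F(\ell)}=\lambda$ and $\lambda_t=\lambda_{t+1}-C\lambda_{t+1}^2$, so that $\lambda_t\ge\lambda/2$ throughout. The entries of layer $t$ beyond $X_t$ are fresh. So on $\{X'_t\ge X_t\}$, (4) gives
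$$\mathbb E\big[e^{-\lambda_{t+1}E_{t+1}}\mid\text{layers}<t\big]\le e^{-\lambda_tE_t+C\lambda^2b_t+\lambda}.$$
Stop the associated supermartingale at the first $t$ with $X'_t<X_t$. At that time $E_t<0$, and (5) follows by optional stopping.

*Case (c): $F$ is nonincreasing and $G$ is nondecreasing.* The constant $m=G(\ell)$ lies between them. Apply (a) to $(F,m)$. Apply (b) to $(m,G)$, both extended constantly to $\{0,\dots,\ell+j\}$. Outside an event bounded as in (5),
$$zw(F)D^{F(\ell)-m}\le zD^{F(0)-m}R^{\ell+j}\le zD^{F(0)-G(0)}R^jw(G)R^j.$$

*Case (d): $F$ is nondecreasing and $G$ is nonincreasing.* Put $m=G(0)$ and $z'=zD^{F(0)-m}R^j$. Apply (b) to $(F,m)$ from $z$, and (a) to $(m,G)$ from $z'$. Outside an event bounded as in (5),
$$zw(F)D^{F(\ell)-m}\le z'R^\ell\qquad\text{and}\qquad z'R^\ell D^{m-G(\ell)}\le z'w(G)R^j.$$
Together these give (3). ∎

Fix a vertex $z$ at height $t_0$. For $f:[0,T]\to[0,\infty)$ with integer *length* $T$ and $f(0)\le t_0$, write
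$$z[f]=zD^{t_0-\lfloor f(0)\rfloor}w(\lfloor f\rfloor).$$
A partition of $[0,T]$ into intervals with integer endpoints is *adapted* to $f$ if $f$ is monotone on the integer points of each interval. To *pad* an interval by $j$ means to insert a constant stretch of length $j$ at each of its two ends.

**Corollary 7.** *Let $f\ge g\ge0$ be deterministic $1$-Lipschitz functions on $[0,T]$, with $f(0)\le t_0$. Take a partition into $p$ intervals that is adapted to both, with $\max_If-\min_Ig\le H-1$ on each interval $I$. There are random integers $\chi_I\ge0$ with*
$$\mathbb E\exp\Big(\frac cH\sum_I\chi_I\Big)\le\exp\Big(Cp+\frac{C}{H^2}\Big(\int(f-g)+2T\Big)\Big)$$
*such that $\pi(z[f])\le\pi(z[\tilde g])$ whenever $\tilde g$ is obtained from $g$ by padding each $I$ by an integer at least $\chi_I$.*

*Proof.* Apply Lemma 6 to each $I$, from the stopping vertex at which $w(\lfloor f\rfloor)$ enters $I$. The measurability statement allows us to multiply the conditional bounds. Monotonicity allows us to concatenate the inequalities (3). ∎

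## 5. No word goes too far

**Proposition 8.** *There are $\varepsilon\in(0,1/10)$ and $C_0,C_1\ge1$ with the following property. Let $K\ge C_0$ and $L\ge K^6$ be integers with $K^2\ge C_0\log L$, and put $a=K^{-3}$. Fix $z$ at height $t_0\in[4aL,10aL]$. With probability at least $1-e^{-K^2}$, every word $w$ with*
$$|w|_R+K^3|w|_V\le\varepsilon L$$
*satisfies $\pi(zw)\le\pi(z)+C_1L$.*

We will repeatedly lower and smooth the height profile of $w$. The area removed is paid for by the energy $\mathcal E(f)=\int f'^2$, which padding does not change.

**Lemma 9.** *Let $K,L,a$ be as above, and let $h\in[K^2,aL]$ be an integer. There is a family $\mathcal N_h$ of at most $\exp(CL/(K^2h)+CK^2)$ piecewise linear $a$-Lipschitz functions with the following properties.*

1. *Each member comes with an adapted partition into at most $CL/(K^2h)$ intervals, each of length at most $K^2h$.*
2. *For each piecewise linear $a$-Lipschitz $f:[0,T]\to[0,L]$ with integer $T\le L$, some $g\in\mathcal N_h$ defined on $[0,T]$ satisfies*
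$$0\le f-g\le\tfrac32h,\qquad \frac1h\int(f-g)\le K^6\big(\mathcal E(f)-\mathcal E(g)\big)+\frac{10L}{K^2}. \tag{6}$$

*Proof.* Put $\kappa=a^2/h$, $\ell=K^2h$ and $\delta=\kappa\ell^2=h/K^2$.

Let $\phi(s)+\kappa s^2$ be the greatest convex minorant of $f(s)+\kappa s^2$. On a component $(s_1,s_2)$ of $\{\phi<f\}$ we have $\phi''=-2\kappa$, and $\phi=f$ at both ends. Thus $\phi'(s_1+)\le a$ and $\phi'(s_2-)\ge-a$. It follows that $\phi$ is $a$-Lipschitz, that $s_2-s_1\le a/\kappa$, and that $f-\phi\le a^2/\kappa=h$. Integrating by parts on each component gives
$$\mathcal E(f)-\mathcal E(\phi)=\mathcal E(f-\phi)+4\kappa\int(f-\phi). \tag{7}$$

Consider the compact class of $a$-Lipschitz functions $\phi:[0,T]\to[-L,L]$ for which $\phi+\kappa s^2$ is convex. Since $a\le\kappa L$, these convex functions are $3\kappa L$-Lipschitz. By Bronshtein's theorem, the class is covered by $\exp(CL/\ell+C\log L)$ closed balls of radius $\delta$. In each ball that meets the class, choose a member $\phi_*$ of least energy. One exists by lower semicontinuity.

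Interpolate $\phi_*$ linearly. As nodes take $T$, the multiples of $\ell$, and the points where the derivative of $\phi_*+\kappa s^2$ passes a multiple of $\kappa\ell$. There are at most $CL/\ell$ nodes. Between nodes, $\phi_*'$ varies by at most $3\kappa\ell$. So interpolation changes $\phi_*$ by at most $3\delta$, and it does not increase the energy. Subtract $5\delta$ from the interpolant and call the result $g$. The floors and ceilings of the nodes give an adapted partition.

Let $\mathcal N_h$ consist of all these functions, for all $T\le L$. If $\phi$ lies in the ball associated with $g$, then $0\le\phi-g\le10\delta$ and $\mathcal E(g)\le\mathcal E(\phi)$. Together with (7), this proves (6). ∎

*Proof of Proposition 8.* Let $h_k=2^kK^2$, and let $J$ be the largest integer with $h_J\le aL$. Put
$$n_k=\frac{L}{K^2h_k}+K^2+4^{-k}\frac{L}{K^3}.$$
Then
$$n_k\le4n_{k+1},\qquad n_J\le CK^2,\qquad \sum_{k<J}h_kn_k\le\frac{JL}{K^2}+\frac{3L}{K}. \tag{8}$$
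Let $B$ be a large integer, to be fixed in Step 4. Until then, no constant depends on $B$.

**Step 1: deterministic candidates.** A *candidate* is a function of length at most $L$ together with an adapted partition, built as follows.

At stage $0$, the function $f_0$ starts at $t_0$ and has length a multiple of $K^3$. It has slope $0$ or $\pm a$ between consecutive multiples of $K^3$. These multiples form the partition $\Pi_0$.

Given a stage-$k$ candidate $(f_k,\Pi_k)$ with $k<J$, choose $g_k\in\mathcal N_{h_k}$ as in Lemma 9, by a fixed rule. Let $\Pi'_k$ be the common refinement of $\Pi_k$ and the partition of $g_k$. Obtain $f_{k+1}$ from $g_k$ by padding each interval of $\Pi'_k$ by an arbitrary nonnegative multiple of $Bh_k$. Let $\Pi_{k+1}$ be the partition of $g_k$ (not $\Pi_k'$), stretched by this padding. If $f_{k+1}$ has length at most $L$, then $(f_{k+1},\Pi_{k+1})$ is a stage-$(k+1)$ candidate.

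Write $p_k=2Bh_km_k$ for the length added in this step, and put $m_k=p_k=0$ for $k<0$. All candidates are $a$-Lipschitz. They and the functions $g_k$ take values in $[0,11aL]$, because $\sum_{k<J}h_k\le aL$. The partitions $\Pi_k$ and $\Pi'_k$ have at most $Cn_k$ intervals.

**Step 2: counting.** We claim that
$$\#\{\text{stage-$k$ candidates obtainable with }m_{k-1}+m_{k-2}=m\}\le e^{C(n_k+m)}. \tag{9}$$
This is clear for $k=0$. For $k\ge1$, the candidate is determined by $g_{k-1}$, by $\Pi_{k-1}$, and by the list of paddings at step $k-1$. The partition $\Pi_0$ is determined by the length of $g_0$. For $k\ge2$, the partition $\Pi_{k-1}$ is determined by $g_{k-2}$ and the total padding inserted in each interval of its partition.

So no earlier history is needed. We specify at most two functions from the families of Lemma 9, and at most $Cn_k$ nonnegative integers with sum $m$. This proves (9).

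**Step 3: a good event.** For each stage-$k$ candidate with $k<J$, apply Corollary 7 to $f_k$, $g_k$ and $\Pi'_k$, with $H=2h_k$. Use Markov's inequality, (6), (9), and a union bound over $m$. Except with probability $e^{-2K^2}$, all these candidates satisfy
$$\sum_I\chi_I\le Ch_k(n_k+m_{k-1}+m_{k-2})+CK^6\big(\mathcal E(f_k)-\mathcal E(g_k)\big). \tag{10}$$

At stage $J$ we have $m_{J-1}+m_{J-2}\le CL/h_J\le CK^3$, so there are at most $e^{CK^3}$ candidates. Apply Corollary 7 to each of them, with $g\equiv0$ and $H=12aL$. Except with probability $e^{-K^3}$, all of them satisfy
$$\pi(z[f_J])\le\pi(z)+L+CHK^3\le\pi(z)+C_1L. \tag{11}$$
Since $J\le\log_2L\le K^2$, the total failure probability is at most $e^{-K^2}$. Assume from now on that (10) and (11) hold.

**Step 4: following a given word.** Let $w$ be as in the statement. Lengthen each run of letters $R$ to the next multiple of $K^3$, and replace each vertical letter by a ramp of length $K^3$. This gives a stage-$0$ candidate $f_0$ of length at most $2\varepsilon L+K^3\le L/2$, with
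$$K^6\mathcal E(f_0)=K^3|w|_V\le\varepsilon L.$$
The word $w(\lfloor f_0\rfloor)$ is $w$ with letters $R$ inserted, so $zw\le z[f_0]$.

At each step, pad each interval $I$ by $\chi_I$ rounded up to a multiple of $Bh_k$. Then $\pi(z[f_k])\le\pi(z[f_{k+1}])$ and $\mathcal E(f_{k+1})=\mathcal E(g_k)$. As long as $f_k$ has length at most $L$, (10) gives
$$p_k\le CBh_kn_k+\frac CB(p_{k-1}+p_{k-2})+CK^6\big(\mathcal E(f_k)-\mathcal E(f_{k+1})\big).$$
Fix $B\ge4C$ and sum over the steps performed so far. The middle terms are absorbed into the left side, and the energies telescope. By (8),
$$\sum_{j\le k}p_j\le C'\Big(\frac{\log L}{K^2}+\frac1K+\varepsilon\Big)L\le\frac L2,$$
provided $C_0$ is large and $\varepsilon$ is small. Hence $f_{k+1}$ also has length at most $L$. By induction we reach a stage-$J$ candidate, and (11) completes the proof. ∎

## 6. Generation sizes

We use the spine decomposition of $T_\infty$; see [CHN, Section 3]. Each level has one spine vertex. Its number of children $\hat\xi$ has the size-biased law, with mean $1+\sigma^2$. Given the first $s$ levels, the other $Z_s-1$ vertices of level $s$ carry independent $\mu$-Galton–Watson trees, and the spine vertex carries an independent copy of $T_\infty$.

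The process $Z$ is a submartingale with $\mathbb EZ_t=1+\sigma^2t$. As it is the size-biased Galton–Watson process, $1/Z$ is a supermartingale, and $\mathbb E[1/Z_t]\le C/t$ by Kolmogorov's estimate.

**Lemma 10.** *Almost surely:*

*(i) for every $\eta>0$, $r(\log r)^{-1-\eta}\le Z_r\le r(\log r)^{1+\eta}$ for all large $r$;*

*(ii) $\max\{|Z_t/Z_r-1|:|t-r|\le Z_r(\log r)^{-5/4}\}\to0$ as $r\to\infty$.*

*Proof.* For (i), apply the maximal inequalities to $Z$ and $1/Z$ on dyadic time intervals, and use Borel–Cantelli.

For (ii), we first show that $Z_{t+1}/Z_t\to1$. The maximal inequality gives $\mathbb P(\inf_{t\ge Cy}Z_t\le y)\le1/2$. Restarting from the spine vertex, we see that the expected number of times $t$ with $Z_t\le y$ is at most $Cy$. Hence the expected number of $t$ with $|Z_{t+1}-Z_t|>\eta Z_t$ is at most
$$C\sum_{y=1,2,4,\dots}y\Big[\mathbb P\big(\max_{m\le y}|S(m)-m|>\eta y/4\big)+\mathbb P(\hat\xi>\eta y/4)\Big].$$
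This is finite by the Hsu–Robbins theorem and $\mathbb E\hat\xi<\infty$.

Now fix $\eta<1/20$. Let $T$ be a stopping time and $h\ge1$. Apply Doob's inequalities separately to the descendants of the spine vertex and to those of the other vertices. On $\{Z_T\le5y\}$ this gives
$$\mathbb P\big(\max_{t\le h}|Z_{T+t}-Z_T|\ge\eta y\mid\text{first $T$ levels}\big)\le C_\eta h/y. \tag{12}$$

For each $j$ and each power of two $y\in[2^jj^{-2},2^jj^2]$, cover $[2^{j-1},2^{j+2}]$ by $O(j^3)$ windows of length $\lceil y/j\rceil$. Let them overlap so that each subinterval of length at most $y/(3j)$ lies in one window. In a window, let $T_0$ be the first time with $Z\le4y$. Let $T_{i+1}$ be the first time after $T_i$ with $|Z-Z_{T_i}|\ge\eta y$.

By (12), the probability that $T_6$ lies in the window and $Z_{T_0},\dots,Z_{T_5}\le5y$ is at most $(C_\eta/j)^6$. This is summable over windows, $y$ and $j$.

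Since $Z_{t+1}/Z_t\to1$, for large $j$ each of these six moves has size at most $2\eta y$, so the bounds $Z_{T_i}\le5y$ hold automatically. Thus, for large $j$, the process stays within $12\eta y$ of $Z_{T_0}$ from $T_0$ to the end of the window.

Given a large $r\in[2^j,2^{j+1})$, choose $y$ with $y\le Z_r<2y$, and a window containing all $t$ with $|t-r|\le Z_r(\log r)^{-5/4}$. This is possible by (i). Then $T_0\le r$ and $Z_{T_0}\le3y$. Since $Z_{t+1}/Z_t\to1$, this forces $T_0$ to be the first time of the window. Hence $|Z_t-Z_r|\le24\eta Z_r$ throughout the window. ∎

## 7. Proofs of the theorems

Given the first $s$ levels, list the trees above the non-spine vertices of level $s$ in cyclic order, starting to the right of the spine. They induce the same graph as the first $Z_s-1$ trees of a quarter-plane, which we call $Q_s$. All probabilities below are conditional on $Z_s$. By Lemma 10(i), we may assume $s^{3/4}\le Z_s\le s^2$.

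### Upper bound in Theorem 1

It suffices to treat the causal map, since it is a spanning subgraph of the triangulation. Group the trees above level $r$ into blocks of $\ell=\lfloor\sqrt r\rfloor$. The complete blocks give independent copies of $\Lambda_\ell\le\ell$. Each vertex of level $r$ is within distance $\ell$ of an end of a complete block. By Hoeffding's inequality, with probability at least $1-r^{-2}$,
$$\mathsf{Girth}_r\le\alpha(\ell)Z_r+C\sqrt{Z_r\ell\log r}+2\ell.$$
Proposition 3 and Borel–Cantelli give the upper bound. ∎

### Lower bound in Theorem 1

For a large constant $C_2$, put
$$K_s=\lceil C_2\sqrt{\log(s+2)}\rceil,\qquad L_s=\lfloor Z_s/(10C_1)\rfloor,\qquad d_s=L_s/K_s^3.$$
Almost surely, for all large $s$, the following two statements hold in $Q_s$.

**(A)** Among the first $Z_s-1$ trees there are three branches $\gamma_1,\gamma_2,\gamma_3$, ordered from left to right, that run from height $0$ to height $\lceil10d_s\rceil$. Their tree numbers differ by more than $C_1L_s$.

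Indeed, look for them in the first, third and last fifth of the trees. By Kolmogorov's estimate the failure probability is at most $3e^{-cK_s^3}$, which is summable.

**(B)** The conclusion of Proposition 8, with parameters $K_s$ and $L_s$, holds for every vertex of the first $Z_s-1$ trees with height in $[4d_s,10d_s]$.

Indeed, by Doob's inequality these vertices have index at most $s^4$, except with probability $s^{-2}$. A union bound over at most $s^6$ fixed vertices costs $s^6e^{-K_s^2}$, which is summable.

Given a large $r$, put $s=r-\lfloor7d_r\rfloor$. By Lemma 10, the ratios $s/r$, $Z_s/Z_r$ and $d_s/d_r$ tend to $1$. So all levels within $2d_s$ of $r$ have height in $[4d_s,10d_s]$ in $Q_s$.

Suppose a path of length at most $\varepsilon d_s$ joins the vertex of $\gamma_2$ at level $r$ to the spine vertex at level $r$. The path stays in these levels. By planarity it meets $\gamma_1\cup\gamma_3$, and until then it lies in $Q_s$, or in its triangulation.

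Reverse this initial portion if necessary, so that it runs from left to right. By (1), it gives a vertex $z$ on $\gamma_1$ or $\gamma_2$ and a word $w$ with
$$|w|_R+K_s^3|w|_V\le\varepsilon L_s,\qquad \pi(zw)>\pi(z)+C_1L_s.$$
This contradicts (B). Hence $\mathsf{Girth}_r>\varepsilon d_s\ge cZ_r(\log r)^{-3/2}$. ∎

### Proof of Theorem 2

By Rayleigh monotonicity, it suffices to bound the resistance in $\mathscr C_\infty$. Give capacity $1/Z_t$ to each tree edge between levels $t-1$ and $t$. Give capacity $K_t^3/Z_t$ to each horizontal edge of level $t$.

We claim that, almost surely, the total capacities of the finite cutsets separating $\rho$ from infinity are bounded away from zero. A minimal such cutset is dual to a cycle surrounding $\rho$. Label each face by its top left vertex, and let $r$ be the highest level of a label on the cycle. Only finitely many cycles have $r$ below any given bound, so we may assume that $r$ is large. Define $s$ as above. By Lemma 10, $Z_t\asymp Z_s$ and $K_t\asymp K_s$ whenever $|t-r|\le2d_s$.

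If the cycle has a label below level $r-d_s$, it crosses a horizontal edge at each of the levels $r-1,\dots,r-\lfloor d_s\rfloor$. Its capacity is then at least $cd_sK_s^3/Z_s\ge c$.

Otherwise the cycle winds around an annulus crossed by $\gamma_1$ and $\gamma_2$. It therefore contains a dual path in $Q_s$ from a face labelled by a vertex $z\in\gamma_1$ to a face labelled by the left neighbour of a vertex of $\gamma_2$. By the description of the faces in Section 2, one dual step from a face labelled $v$ leads to a label that is at most

- $vR$, when it crosses a tree edge;
- $vU$, when it crosses a horizontal edge upwards;
- $vRD$, when it crosses a horizontal edge downwards.

Suppose the dual path crosses $e_1$ tree edges and $e_2$ horizontal edges. By monotonicity there is a word $w$ with $|w|_R\le e_1+e_2+1$, $|w|_V=e_2$ and $\pi(zw)>\pi(z)+C_1L_s$. By (B),
$$e_1+e_2+1+K_s^3e_2>\varepsilon L_s.$$
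So the capacity is again at least $c$. This proves the claim.

By the max-flow min-cut theorem, there is an almost surely finite $Y$ such that, for every $r$, some unit flow from $\rho$ to level $r$ is bounded on every edge by $Y$ times its capacity. Level $t$ contributes at most $Z_t$ edges of each type. Thomson's principle gives
$$R_{\rm eff}(\rho\leftrightarrow\text{level }r)\le CY^2\sum_{t\le r}\frac{\log^3(t+2)}{Z_t}.$$
Since $\mathbb E[1/Z_t]\le C/t$, the series $\sum_tZ_t^{-1}(\log(t+2))^{-1-\eta/2}$ converges almost surely. The resistance is therefore $O((\log r)^{4+\eta/2})$.

Finally, we argue as in [CHN, Section 4.2]. In either graph $P^{2n}(\rho,\rho)$ is nonincreasing in $n$, so
$$(n+1)P^{2n}(\rho,\rho)\le\sum_{m\le2n}P^m(\rho,\rho)\le\deg(\rho)\,R_{\rm eff}(\rho\leftrightarrow\text{level }2n+1).$$
This gives the bound on the return probability. ∎
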